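\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{introinner}{Theorem}
\newenvironment{introtheorem}[1]{\renewcommand\theintroinner{#1}\introinner}{\endintroinner}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}

\title{Realizing gonality sequences on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The first $r$ gonalities of a graph form a strictly increasing subadditive sequence. We prove the converse for all sequences $(x_1,\dots,x_r)$ whose consecutive differences are at least $6r\sqrt{x_1}+c_r$, where $c_r$ depends only on $r$. It follows that almost every increasing subadditive sequence of length $r$ comes from a graph, and that the large multiples of every such sequence do. We also show that $\gon_3=\gon_1+\gon_2$ does not force $\gon_2=2\gon_1$, as it does for curves. This disproves a classification suggested by Fessler, Jensen, Kelsey and Owen.
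\end{abstract}

\section{Introduction}

Given a smooth projective curve $X$ and an integer $k\geq 1$, write $d_k$ for the least degree of a divisor of rank $k$ on $X$. The sequence $d_1,d_2,\dots$ is the \emph{gonality sequence} of $X$. It is strictly increasing and \emph{subadditive}, meaning that $d_{i+j}\leq d_i+d_j$, but it obeys further constraints. For instance, Lange and Newstead \cite[Lemma 4.3]{LN} proved that
\begin{equation}\label{eq:curves}
d_{i+j}=d_i+d_j \quad\Longrightarrow\quad d_k=kd_1 \text{ for all } k\leq i+j.
\end{equation}
See \cite{LM} for a systematic study of these sequences.

The divisor theory of Baker and Norine \cite{BN} gives an analogous sequence $\gon_1(G),\gon_2(G),\dots$ for a finite graph $G$. It has been computed for complete graphs \cite{CP} and complete bipartite graphs \cite{CDJP}, and its first three terms are known for rook graphs \cite{Speeter}. Aidun, Dean, Morrison, Yu and Yuan \cite[Question 1.3]{ADMYY} asked which sequences occur. They noted that for infinite sequences this question contains Baker's Brill--Noether conjecture \cite{Baker}. Our subject is the problem for initial segments. Following \cite{FJKO}, set
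\begin{align*}
\mathcal G_r&=\{(\gon_1(G),\dots,\gon_r(G)) : G \text{ a graph}\},\\
\mathcal C_r&=\{x\in\mathbb Z^r : 0<x_1<\dots<x_r,\ \ x_{i+j}\leq x_i+x_j \text{ for } i+j\leq r\}.
\end{align*}
In \cite{ADMYY} it is proved that $\mathcal G_r\subseteq\mathcal C_r$, with equality for $r=2$. Equality fails for $r=3$, since $(2,3,5)\notin\mathcal G_3$ by \cite[Proposition 3.6]{ADMYY}. Fessler, Jensen, Kelsey and Owen \cite{FJKO} showed that $\mathcal G_r$ is closed under addition, and used this to realize nearly all $x\in\mathcal C_3$ with $x_3\geq\frac32x_1+2$. To our knowledge, even the convex cone spanned by $\mathcal G_r$ was unknown for general $r$.

Our main result solves the realization problem for every $r$, except for sequences in which two consecutive terms are very close.

\begin{introtheorem}{A}[Theorem \ref{thm:main}]
For every $r\geq2$ there is a constant $c_r$ with the following property. If $x\in\mathcal C_r$ satisfies
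\[ x_{k+1}-x_k\geq 6r\sqrt{x_1}+c_r \qquad (1\leq k<r), \]
then some simple planar bipartite graph $G$ has $\gon_k(G)=x_k$ for all $k\leq r$. The metric graph with unit edge lengths associated with $G$ has the same first $r$ gonalities.
\end{introtheorem}

The sequences with a smaller difference are not classified here, but they are rare, and they disappear after scaling. So the asymptotic form of the problem has a complete answer.

\begin{introtheorem}{B}[Corollaries \ref{cor:density} and \ref{cor:shapes}]
For every $r\geq 2$, the set $\mathcal G_r$ has density one in $\mathcal C_r$ and contains all sufficiently large multiples of each element of $\mathcal C_r$. The pointwise limits of the normalized sequences $(\gon_k(G)/\gon_1(G))_{k\geq1}$ are exactly the nondecreasing subadditive real sequences with first term $1$.
\end{introtheorem}

Theorem A allows equality in any of the subadditivity conditions, and here it gives sequences that were expected not to occur. In \cite[Theorem 1.4]{FJKO} the triples $x\in\mathcal C_3$ with $x_3\geq2x_1$ are realized, with two families of exceptions that cannot occur on curves. One family consists of the triples with $x_3=x_1+x_2$ and $x_2<2x_1$. The authors suspected that their theorem classifies the triples of $\mathcal G_3$ in this range. It does not, because \eqref{eq:curves} fails for graphs.

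\begin{introtheorem}{C}[Corollary \ref{cor:equality} and Example \ref{ex:triple}]
For all $i\geq1$ and $j\geq2$, some simple graph $G$ satisfies $\gon_{i+j}(G)=\gon_i(G)+\gon_j(G)$ and $\gon_2(G)<2\gon_1(G)$. For example, $(67,125,192)\in\mathcal G_3$.
\end{introtheorem}

The proof builds on an idea of Borz\`i \cite[Section 5]{Borzi}, who prescribed the ranks of the multiples of a vertex by gluing graphs at that vertex. In his construction, gluing many suitable graphs at $U$ makes each unit of rank cost $K$ chips at $U$. We show that this cost is paid by \emph{every} divisor of small degree, not only by the multiples of $U$. We then use it to force chips through a graph in which the cheapest passage solves a knapsack problem, and any nondecreasing subadditive sequence is the value function of such a problem. A second vertex gluing lets many of these graphs share the same $K$ chips, which leads to the square root in Theorem A. We also use bundles of parallel edges too large for chips to cross, a standard device that appears for instance in \cite{ADMYY,FJKO,GSW}.

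\section{Preliminaries}\label{sec:prelim}

We collect here the definitions and the known results that we need.

Graphs are finite and connected. They may have parallel edges but no loops, and they are \emph{simple} if they have no parallel edges. A \emph{divisor} $D$ on a graph $G$ assigns an integer $D(v)$, the number of \emph{chips}, to each vertex $v$. For a set $X$ of vertices we put $D(X)=\sum_{v\in X}D(v)$, and $\deg D=D(V(G))$. The divisor is \emph{effective} if $D\geq0$. A function $f\colon V(G)\to\mathbb Z$ defines the divisor
\[ \Delta f(v)=\sum_{\text{edges } vw}\big(f(v)-f(w)\big), \]
and we write $D\sim D+\Delta f$. Thus adding $\Delta f$ moves chips towards larger values of $f$. The set of effective divisors equivalent to $D$ is denoted by $|D|$. For $k\geq 0$, the \emph{rank} satisfies $\rk(D)\geq k$ if and only if $|D-E|\neq\emptyset$ for all effective $E$ of degree $k$. Finally,
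\[ \gon_k(G)=\min\{\deg D:\rk(D)\geq k\}. \]

Let $P$ be a vertex. A divisor $D$ is \emph{$P$-reduced} if it is nonnegative away from $P$, and each nonempty $X\subseteq V(G)\setminus\{P\}$ has a vertex $v$ joined to the complement of $X$ by more than $D(v)$ edges.

\begin{proposition}\cite[Section 3]{BN}\label{prop:reduced}
Each divisor is equivalent to exactly one $P$-reduced divisor. If $D$ is $P$-reduced and $|D-aP|\neq\emptyset$, then $D(P)\geq a$.
\end{proposition}

A \emph{subdivision} $G$ of a graph $H$ is obtained by replacing each edge with a path. We call these paths the \emph{strands} of $G$, and the vertices of $H$ the \emph{nodes} of $G$. The next result combines \cite[Theorem 1.6]{Luo} with \cite[Theorem 1.3]{HKN}.

\begin{theorem}\label{thm:nodes}
Let $G$ be a subdivision of a graph $H$. If $|D-E|\neq\emptyset$ for all effective $E$ of degree $k$ supported on the nodes, then $\rk(D)\geq k$.
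\end{theorem}

Write $\sigma_q(G)$ for the subdivision of $G$ in which every strand has $q$ edges, and $\Gamma(G)$ for the metric graph obtained by giving each edge of $G$ length one.

\begin{theorem}\cite[Theorem 1.3]{DSW}\label{thm:metric}
We have $\gon_k(\Gamma(G))=\min_{q\geq1}\gon_k(\sigma_q(G))$ for all $k\geq 1$.
\end{theorem}

The \emph{vertex gluing} of several graphs, each with a chosen vertex, is their disjoint union with the chosen vertices identified. The \emph{banana} $B_K$ consists of two vertices joined by $K$ edges. When a copy of $B_K$ is glued at $U$, we call its other vertex a \emph{tip} at $U$.

Let $\mathcal M_r$ be the additive monoid of sequences $b\in\mathbb Z^r$ with $0\leq b_1\leq\dots\leq b_r$ and $b_{i+j}\leq b_i+b_j$ for $i+j\leq r$. We use the following standard fact about knapsack problems.

\begin{lemma}\label{lem:knapsack}
Let $b\in\mathcal M_r$ and $1\leq j\leq r$. If $a_1,\dots,a_r$ are nonnegative integers with $\sum_i ia_i\geq j$, then $\sum_i a_ib_i\geq b_j$.
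\end{lemma}
\begin{proof}
Pick $i$ with $a_i\geq1$. If $i\geq j$, then $b_i\geq b_j$ and we are done. Otherwise, lower $a_i$ by one and apply induction on $j$. The original sum is then at least $b_i+b_{j-i}\geq b_j$.
\end{proof}

\section{Moving chips along strands}\label{sec:strands}

This section contains the tools for our lower bound. Let $G$ be a subdivision of a graph $H$, and let $D$ and $D'=D+\Delta f$ be effective divisors on $G$.

Consider a strand $e$ with vertices $A=v_0,v_1,\dots,v_L=B$, and write $L_e=L$. Its \emph{slopes} from $A$ are the integers $f(v_t)-f(v_{t-1})$. Denote the first slope by $\mu(A,e)$, and the number of chips of $D$ on the interior vertices of $e$ by $D(e)$. Summing over the strands at a node $A$ gives
\begin{equation}\label{eq:outflow}
D(A)-D'(A)=\sum_e\mu(A,e).
\end{equation}

\begin{lemma}\label{lem:slopes}
Every slope of $e$ from $A$ is at most $\mu(A,e)+D(e)$. Moreover:
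\begin{enumerate}
\item $\mu(A,e)+D(e)\geq\lceil (f(B)-f(A))/L_e\rceil$;
\item $\mu(A,e)+\mu(B,e)+D(e)\geq0$;
\item if $f(A)=f(B)$ and $D(e)\leq1$, then $\mu(A,e)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $D'(v_t)\geq0$ says that the slope increases by at most $D(v_t)$ at the interior vertex $v_t$. This gives the first assertion. Part (1) follows by averaging the slopes, and (2) holds because the last slope is $-\mu(B,e)$. If $D(e)\leq 1$ and $\mu(A,e)<0$, then no slope is positive and the first is negative, so $f(B)<f(A)$. This proves (3).
\end{proof}

Suppose now that the strands are divided into \emph{heavy} and \emph{light} ones, in such a way that the ends of each heavy strand are joined by more than $\deg D$ strands. For a set $X$ of nodes, put
\[ D[X]=D(X)+\sum_e D(e), \]
where $e$ runs over the light strands with at least one end in $X$.

\begin{lemma}\label{lem:cut}
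The function $f$ takes the same value at both ends of a heavy strand. If $D$ is $P$-reduced for a node $P$, then every set $X$ of nodes satisfies
\[ D[X]\geq D'(X)+\sum_e\left\lceil\frac{f(B)-f(A)}{L_e}\right\rceil, \]
where $e$ runs over the light strands having one end $A\in X$ and one end $B\notin X$.
\end{lemma}
\begin{proof}
Suppose that a heavy strand has ends with $f(A)<f(B)$, and let $S=\{v:f(v)\leq f(A)\}$. More than $\deg D$ edges leave $S$, and each contributes at most $-1$ to $\Delta f(S)$. Hence $D'(S)<0$, which is absurd.

Now let $D$ be $P$-reduced. Then $D(e)\leq1$ for every strand $e$. Indeed, if there were two chips in its interior, the segment between them (a single vertex if they coincide) would violate the definition. Sum \eqref{eq:outflow} over $A\in X$. The heavy strands contribute nonnegative terms, by Lemma \ref{lem:slopes}(3). A light strand with both ends in $X$ contributes at least $-D(e)$, by Lemma \ref{lem:slopes}(2). For the remaining light strands use Lemma \ref{lem:slopes}(1).
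\end{proof}

We turn to vertex gluings. For a graph with a marked vertex $U$, let $\lambda(k)$ be the least $d$ with $\rk(dU)\geq k$. Borz\`i \cite[Proposition 5.1]{Borzi} proved that the gluing of two marked graphs satisfies
\[ \lambda(k)=\max\{\lambda_1(k_1)+\lambda_2(k_2):k_1+k_2=k\}. \]
In particular, the gluing of $M$ copies of $\sigma_2(B_K)$ along nodes has $\lambda(j)=jK$ for $j\leq M$; this is a case of the construction in \cite[Theorem 5.3]{Borzi}. We adapt his argument to arbitrary divisors.

\begin{proposition}\label{prop:bananas}
Let $H$ be obtained from some graph by gluing $M$ copies of $B_K$ at a vertex $U$, and let $G$ be a subdivision of $H$. If $D$ is an effective divisor on $G$ with $\rk(D)\geq j$ and $\deg D\leq M-j$, then $|D-jKU|\neq\emptyset$.
\end{proposition}
\begin{proof}
We can choose $j$ of the bananas on which $D$ has no chips away from $U$. Let $T_1,\dots,T_j$ be their tips, and take $f$ with $D+\Delta f\geq T_1+\dots+T_j$.

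Since $T_i$ gains a chip, one of the strands from $U$ to $T_i$ has positive last slope. Slopes do not increase along a strand without chips, so $f(T_i)>f(U)$. By Lemma \ref{lem:slopes}(1), all $K$ strands $e$ from $U$ to $T_i$ have $\mu(U,e)\geq1$.

Let $f'$ be equal to $f(U)$ on the chosen bananas, and to $f$ elsewhere. Then $D+\Delta f'$ is effective, and by \eqref{eq:outflow} it has at least $jK$ chips at $U$.
\end{proof}

\section{Graphs with prescribed gonalities}\label{sec:construction}

In this section we construct a family of graphs and compute their first $r$ gonalities. Fix $n\geq1$, sequences $b^1,\dots,b^n\in\mathcal M_r$ and an integer $K$ such that
\begin{equation}\label{eq:hyp}
b^\nu_1\geq 3r \quad\text{and}\quad K\geq b^\nu_r+(3r+1)r \qquad (1\leq \nu\leq n).
\end{equation}
Set
\begin{equation}\label{eq:target}
x_j=jK+\sum_{\nu=1}^n\big(b^\nu_j+(3r+1)j\big)\quad(1\leq j\leq r),\qquad M=x_r+r.
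\end{equation}

To each $b=b^\nu$ we associate a \emph{block}. It has vertices $U_0,U_1,U_2,U_3$ and $W_i,Y_i,Z_i$ for $1\leq i\leq r$. Its edges, each with a length and a type, are as follows (see Figure \ref{fig:block}).
\[
\begin{array}{l|c|c|l}
\text{ends}&\text{number of edges}&\text{length}&\text{type}\\ \hline
U_0U_1,\ U_1U_2,\ U_2U_3&K\text{ each}&1&\text{light}\\
Y_iZ_i&b_i&i&\text{light}\\
W_iZ_i,\ Y_iU_3&1\text{ each}&1&\text{light}\\
U_0W_i&M&1&\text{heavy}\\
U_1Y_1,\ Z_iY_{i+1}\ (i<r),\ Z_rU_2&M\text{ each}&1&\text{heavy}
\end{array}
\]
To complete the block, we glue $M$ copies of $B_K$ at $U_3$.

Let $H$ be the vertex gluing of the $n$ blocks along their vertices $U_0$, together with $M$ further copies of $B_K$. Call the common vertex $P$. All the edges of the glued bananas are light and have length $1$. For $q\geq1$, let $G_q$ be the subdivision of $H$ in which an edge of length $\ell$ becomes a strand with $q\ell$ edges. Note that $G_q=\sigma_q(G_1)$.

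\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},heavy/.style={line width=2.4pt}]
\node[v,label=left:$U_1$] (U1) at (0,0) {};
\node[v,label=right:$U_2$] (U2) at (9.7,0) {};
\node[v,label=above:$U_3$] (U3) at (5.6,1.9) {};
\node[v,label=below:$U_0$] (U0) at (4.1,-2.5) {};
\foreach \n/\xa/\xb in {1/1.3/2.8,2/4.1/5.6,3/6.9/8.4}{
  \node[v,label=below:$Y_{\n}$] (Y\n) at (\xa,0) {};
  \node[v,label=above:$Z_{\n}$] (Z\n) at (\xb,0) {};
  \node[v,label=right:$W_{\n}$] (W\n) at (\xb,-1.1) {};
  \draw (Y\n) -- node[below] {\small $b_{\n}$} (Z\n);
  \draw (W\n) -- (Z\n);
  \draw (Y\n) -- (U3);
  \draw[heavy] (U0) -- (W\n);
}
\draw[heavy] (U1) -- (Y1) (Z1) -- (Y2) (Z2) -- (Y3) (Z3) -- (U2);
\draw (U0) -- node[below left] {\small $K$} (U1);
\draw (U2) -- node[above] {\small $K$} (U3);
\draw (U1) .. controls (0,4) and (9.7,4) .. node[above] {\small $K$} (U2);
\end{tikzpicture}
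\caption{A block for $r=3$, without the bananas at $U_3$. Thick lines are heavy, and the labels on thin lines are multiplicities.}\label{fig:block}
\end{figure}

Here is the idea. A divisor of rank $j$ must be able to carry $jK$ chips from $P$ to $U_3$, and for this the function has to rise by $j$ between $U_1$ and $U_2$ (when $q=1$). The same rise must then occur along the pairs $Y_iZ_i$. The $i$-th pair allows a rise of $i$ for every $b_i$ chips spent on it, so the cheapest choice costs $b_j$. The edges $W_iZ_i$ and $Y_iU_3$ keep the auxiliary vertices supplied with chips, at a cost that is exactly linear in $j$.

\begin{lemma}\label{lem:upper}
We have $\gon_j(G_q)\leq x_j$ for $1\leq j\leq r$ and $q\geq 1$.
\end{lemma}
\begin{proof}
Let $D$ have $jK$ chips at $P$, the following chips in each block, and no others:
\[
D(W_i)=\begin{cases} j & i<j,\\ 2j & i\geq j,\end{cases}
\qquad
D(Y_i)=\begin{cases} 2j & i<j,\\ 2j+b_j & i=j,\\ j & i>j.\end{cases}
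\]
Each block holds $b_j+(3r+1)j$ chips away from $P$, so $\deg D=x_j$. By Theorem \ref{thm:nodes}, it suffices to show that $|D-E|\neq\emptyset$ when $E$ is effective of degree $j$ and supported on the nodes.

Let $s_0$ be the number of chips of $E$ on $P$ and the tips at $P$. In each block, let $s_3$ be the number of chips of $E$ on $U_3$ and the tips at $U_3$, and put
\[ s_2=s_3+E(U_2),\qquad s_1=s_2+E(U_1)+\sum_iE(Z_i). \]
Then $s_3\leq s_2\leq s_1\leq j$, and $E(W_i),E(Y_i)\leq j-s_1$. Writing $s_1^\nu$ for the value of $s_1$ in the $\nu$-th block, we also have $s_0+\sum_\nu s_1^\nu\leq j$.

Define $\varphi$ on the nodes by $\varphi(P)=\varphi(W_i)=0$, $\varphi(U_m)=s_1+\dots+s_m$, and
\[
\varphi(Y_i)=\begin{cases} s_1 & i\leq j,\\ s_1+s_2 & i>j,\end{cases}
\qquad
\varphi(Z_i)=\begin{cases} s_1 & i<j,\\ s_1+s_2 & i\geq j.\end{cases}
\]
Give each tip the value of the vertex at which it is glued. The two ends of a heavy strand have equal values, as do $Y_i$ and $Z_i$ for $i\neq j$.

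Put $f=q\varphi$ on the nodes. On each strand from $Y_j$ to $Z_j$, let $f$ have slope $1$ on the first $qs_2$ edges and slope $0$ afterwards. This is possible because $s_2\leq j$. On the other strands extend $f$ linearly; all the slopes are integers. The divisor $D'=D+\Delta f$ is nonnegative on the interior vertices of the strands and on the tips. At the other nodes we find
\begin{align*}
D'(P)&=K\Big(j-\sum\nolimits_\nu s_1^\nu\Big)\geq Ks_0,\\
D'(U_1)&=K(s_1-s_2)\geq E(U_1),\\
D'(U_2)&=K(s_2-s_3)\geq E(U_2),\\
D'(U_3)&\geq Ks_3,\\
D'(Z_i)&\geq\varphi(Z_i)\geq s_1\geq E(Z_i),\\
D'(W_i)&=D(W_i)-\varphi(Z_i)\geq j-s_1\geq E(W_i).
\end{align*}
The node $Y_i$ loses $\varphi(U_3)-\varphi(Y_i)$ chips towards $U_3$, and $Y_j$ loses at most $b_j$ more towards $Z_j$. Hence $D'(Y_i)\geq2j-s_2-s_3$ for $i\leq j$, and $D'(Y_i)=j-s_3$ for $i>j$. In both cases $D'(Y_i)\geq j-s_1\geq E(Y_i)$.

Finally, if $T$ is a tip at $U$ then $KU\sim KT$, since the $K$ strands between them have equal length. So the chips of $D'$ at $P$ and at the nodes $U_3$ cover the chips of $E$ on these nodes and their tips. Therefore $|D-E|\neq\emptyset$.
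\end{proof}

\begin{lemma}\label{lem:lower}
We have $\gon_j(G_q)\geq x_j$ for $1\leq j\leq r$ and $q\geq 1$.
\end{lemma}
\begin{proof}
Let $D$ be a divisor of rank at least $j$ and degree $\gon_j(G_q)$. We may take $D$ to be $P$-reduced, hence effective. By Lemma \ref{lem:upper} we have $\deg D\leq M-r$, so the results of Section \ref{sec:strands} apply. Propositions \ref{prop:bananas} and \ref{prop:reduced} give $D(P)\geq jK$. In view of \eqref{eq:target}, it remains to prove the following.

\begin{claim}
In the block associated with $b$, the number $c$ of chips of $D$ away from $P$ is at least $b_j+(3r+1)j$.
\end{claim}

By \eqref{eq:hyp} we may assume that $c<K$. Proposition \ref{prop:bananas} gives a function $f$ such that $D'=D+\Delta f$ is effective and $D'(U_3)\geq jK$. Put $\varphi=f/q$, and define the rational numbers
\[ s_m=\varphi(U_m)-\varphi(U_{m-1}),\qquad \delta_i=\varphi(Z_i)-\varphi(Y_i). \]

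For $m\in\{1,2,3\}$, let $X$ consist of all the nodes of the block except $U_0,\dots,U_{m-1}$. The only light strands leaving $X$ are the $K$ strands from $U_m$ to $U_{m-1}$. Lemma \ref{lem:cut} yields
\[ K>c\geq D[X]\geq jK+K\lceil -s_m\rceil=K\big(j-\lfloor s_m\rfloor\big), \]
so $s_m\geq j$. Since $\varphi$ agrees at the ends of each heavy strand, we obtain
\begin{equation}\label{eq:rise}
\varphi(U_3)-\varphi(W_i)=s_1+s_2+s_3\geq3j,\qquad \sum_{i=1}^r\delta_i=s_2\geq j.
\end{equation}

Let $d_i=D[\{W_i,Y_i,Z_i\}]$. No light strand meets two of these triples, so $c\geq d_1+\dots+d_r$. We bound $d_i$ according to the sign of $\delta_i$.

If $\delta_i\geq0$, apply Lemma \ref{lem:cut} to $X=\{W_i,Y_i\}$. The light strands leaving $X$ are $W_iZ_i$, $Y_iU_3$ and the $b_i$ strands $Y_iZ_i$. Using \eqref{eq:rise},
\begin{align*}
d_i&\geq\big(\varphi(Z_i)-\varphi(W_i)\big)+\big(\varphi(U_3)-\varphi(Y_i)\big)+b_i\lceil\delta_i/i\rceil\\
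&\geq 3j+\delta_i+b_i\lceil\delta_i/i\rceil.
\end{align*}

If $\delta_i<0$, apply the lemma to $X=\{W_i,Z_i\}$. The only light strands leaving $X$ are the $b_i$ strands $Z_iY_i$. Using \eqref{eq:hyp},
\[ d_i\geq b_i\lceil-\delta_i/i\rceil\geq b_i\geq3r\geq3j. \]

Put $\delta_i^+=\max(\delta_i,0)$ and $a_i=\lceil\delta_i^+/i\rceil$. In both cases we have shown that $d_i\geq3j+\delta_i^++a_ib_i$. By \eqref{eq:rise}, $\sum_iia_i\geq\sum_i\delta_i^+\geq j$. Lemma \ref{lem:knapsack} now gives $c\geq3rj+j+b_j$, as claimed.
\end{proof}

Combining the two lemmas, we arrive at the result of this section.

\begin{theorem}\label{thm:construction}
Assume \eqref{eq:hyp} and define $x_j$ by \eqref{eq:target}. The graph $G=G_2$ is simple, planar and bipartite, and
\[ \gon_j(G)=\gon_j(\Gamma(G))=x_j\qquad(1\leq j\leq r). \]
\end{theorem}
\begin{proof}
Lemmas \ref{lem:upper} and \ref{lem:lower} show that $\gon_j(G_q)=x_j$ for all $q$. As $\sigma_q(G)=G_{2q}$, Theorem \ref{thm:metric} gives the statement about $\Gamma(G)$. The graph $G=\sigma_2(G_1)$ is simple and bipartite. To draw a block in the plane, place $U_0$ and the $W_i$ on one side of the cycle $U_1Y_1Z_1\cdots Y_rZ_rU_2$, and $U_3$ on the other. Planarity is preserved by adding parallel edges, by subdivision and by vertex gluing.
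\end{proof}

\section{Realizable sequences}\label{sec:realizable}

We now determine enough of the sequences of the form \eqref{eq:target} to prove the theorems of the introduction. The point is to balance the number $n$ of blocks against their size.

\begin{theorem}\label{thm:main}
For every $r\geq2$ there is a constant $c_r$ with the following property. If $x\in\mathcal C_r$ satisfies $x_{k+1}-x_k\geq 6r\sqrt{x_1}+c_r$ for $1\leq k<r$, then some simple planar bipartite graph $G$ has $\gon_k(G)=\gon_k(\Gamma(G))=x_k$ for all $k\leq r$.
\end{theorem}
\begin{proof}
The monoid $\mathcal M_r$ is the set of lattice points of a rational polyhedral cone. By Gordan's lemma \cite[Section 1.2]{Fulton}, it has a finite set of generators. Let $\eta$ be the largest last coordinate of a generator, and set
\[ \alpha=6r+1,\qquad c_r=\eta+\alpha(r+1). \]

Let $m$ be the least of the differences $x_{k+1}-x_k$, so that $m\leq x_2-x_1\leq x_1$. Subtracting a linear sequence preserves subadditivity. Hence $y_k=x_k-mk$ defines an element $y\in\mathcal M_r$.

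Put $\tau=\sqrt{\alpha x_r}$. Write $y$ as a sum of generators and collect the summands into groups, closing a group as soon as the last coordinate of its sum exceeds $\tau$. We obtain $y=h^1+\dots+h^n$, where $h^\nu\in\mathcal M_r$ and
\[ h^\nu_r\leq\tau+\eta,\qquad n\leq x_r/\tau+1. \]
(If $y=0$, take $n=1$ and $h^1=0$.) In particular $\alpha n\leq\tau+\alpha$. Define
\[ b^\nu_k=h^\nu_k+3rk,\qquad K=m-\alpha n. \]
Then $b^\nu\in\mathcal M_r$ and $b_1^\nu\geq3r$. Since $x_r\leq rx_1$, we have $2\tau\leq6r\sqrt{x_1}$, and so $m\geq2\tau+c_r$. Therefore
\[ K\geq\tau+\eta+\alpha r\geq h^\nu_r+\alpha r=b^\nu_r+(3r+1)r, \]
and \eqref{eq:hyp} holds. Finally,
\[ kK+\sum_{\nu}\big(b^\nu_k+(3r+1)k\big)=k(K+\alpha n)+y_k=x_k, \]
so Theorem \ref{thm:construction} provides the graph.
\end{proof}

\begin{corollary}\label{cor:density}
Let $r\geq2$.
\begin{enumerate}
\item If $x\in\mathcal C_r$, then $tx\in\mathcal G_r$ for all sufficiently large integers $t$.
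\item Among the $x\in\mathcal C_r$ with $x_1\leq N$, the proportion not in $\mathcal G_r$ is $O_r(N^{-1/2})$.
\end{enumerate}
\end{corollary}
\begin{proof}
The differences of $tx$ are at least $t$, which exceeds $6r\sqrt{tx_1}+c_r$ for large $t$. This proves (1).

Every strictly increasing sequence of $r$ integers in $[N/2,N]$ is subadditive, so the number of sequences considered in (2) is at least of order $N^r$. Those not in $\mathcal G_r$ have all entries at most $rN$, and one difference smaller than $6r\sqrt N+c_r$. There are $O_r(N^{r-1/2})$ such sequences.
\end{proof}

\begin{corollary}\label{cor:shapes}
A real sequence $(a_k)_{k\geq1}$ with $a_1=1$ is a pointwise limit of sequences $(\gon_k(G)/\gon_1(G))_{k\geq1}$ if and only if it is nondecreasing and subadditive.
\end{corollary}
\begin{proof}
The conditions are necessary because $\mathcal G_r\subseteq\mathcal C_r$ for all $r$. Conversely, fix $r\geq 2$ and put $x_k=\lceil Na_k\rceil+k\lceil N^{2/3}\rceil$ for $k\leq r$. Then $x\in\mathcal C_r$, its differences are at least $N^{2/3}$, and $x_1\leq2N$. For large $N$ we get $x\in\mathcal G_r$ from Theorem \ref{thm:main}, and $x_k/x_1\to a_k$ as $N\to\infty$. For each $r$, choose a graph whose first $r$ ratios are within $1/r$ of $a_1,\dots,a_r$. These graphs give the required limit.
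\end{proof}

A single block is enough to see that graphs do not satisfy \eqref{eq:curves}.

\begin{corollary}\label{cor:equality}
For all $i\geq1$ and $j\geq2$, some simple graph $G$ satisfies $\gon_{i+j}(G)=\gon_i(G)+\gon_j(G)$ and $\gon_2(G)<2\gon_1(G)$.
\end{corollary}
\begin{proof}
Let $r=i+j$ and $b_k=3r\lceil k/j\rceil$. Then $b\in\mathcal M_r$, $b_{i+j}=b_i+b_j$ and $b_2=b_1=3r$. Apply Theorem \ref{thm:construction} with $n=1$ and $K$ large. The resulting sequence differs from $b$ by a linear one.
\end{proof}

\begin{example}\label{ex:triple}
Take $r=3$, $n=1$, $b=(9,9,18)$ and $K=48$. Then \eqref{eq:hyp} holds and $x_k=b_k+58k$, so
\[ \big(\gon_1(G),\gon_2(G),\gon_3(G)\big)=(67,125,192). \]
Here $192=67+125$, although $125<2\cdot67$. By \eqref{eq:curves}, no smooth curve has a gonality sequence that starts in this way.
\end{example}

\begin{remark}
Some hypothesis on the differences is needed in Theorem \ref{thm:main}, as the triple $(2,3,5)$ shows. We do not know whether it must grow with $x_1$. In particular, our construction says nothing about graphs with $\gon_2=\gon_1+1$, which are the subject of \cite[Question 1.3]{FJKO}.
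\end{remark}

\begin{question}
Does Theorem \ref{thm:main} remain true if $6r\sqrt{x_1}+c_r$ is replaced by a constant depending only on $r$?
\end{question}

\begin{question}
Which of the sequences in Corollary \ref{cor:shapes} are limits of normalized gonality sequences of smooth curves?
\end{question}

\end{document}
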